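\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\se}{\mathsf e}
\newcommand{\sff}{\mathsf f}
\newcommand{\zb}{\bar z}
\newcommand{\ub}{\bar u}
\newcommand{\Db}{\bar D}
\newcommand{\del}{\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ad}{\operatorname{ad}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Conservation laws for Poisson systems]{Higher-order conservation laws for non-linear Poisson systems with arbitrary potential}
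\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all smooth potentials $W$ for which the system $\Delta u=\nabla W(u)$, $u:\R^n\to\R^m$, has a higher-order conservation law. For $n=2$ an indecomposable system has one if and only if it is linear, conformally invariant, or an affine Toda system. For $n\geq3$ it has one if and only if it is linear. Nothing is assumed about $m$, the form of $W$, or the order and form of the conservation law. For indecomposable non-linear systems we also describe all the higher-order conservation laws.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The non-linear Poisson system
\begin{equation}\label{eq:main}
\Delta u=\nabla W(u),\qquad u:\R^n\to\R^m,
\end{equation}
contains several basic equations of surface geometry. For $n=2$ and $m=1$ these include the sinh-Gordon and Tzitzeica equations, which govern surfaces of constant mean curvature and special Legendrian surfaces. For $n=2$ and $W=\sum c_ie^{\ip{\alpha_i}{u}}$, with $\alpha_i$ the simple roots of an affine Kac--Moody algebra, \eqref{eq:main} is an affine Toda system and has infinitely many conservation laws \cite{MOP,DS}. This article is about the converse: which potentials admit even one conservation law of higher order?

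The scalar case is understood. Zhiber and Shabat \cite{ZS} found the equations $u_{xy}=f(u)$ with higher symmetries. Fox and Goertsches \cite{FG} studied the elliptic equation through the characteristic cohomology of Bryant and Griffiths \cite{BG}. When $f$ satisfies no first-order linear ODE, they showed that the space $V_d$ of generating functions of weighted degree $d\ne0$ has dimension at most one for odd $d$ and vanishes for even $d$. They computed it for $f_{uu}=\beta f$, and Fox \cite{Fox} did so for the Tzitzeica equation. For $n\geq3$, non-linear scalar equations have only classical conservation laws \cite[Proposition 4.6]{BGG}. The corresponding question for systems is raised in \cite{FG}.

For systems, the results we know of restrict either the potential or the number of components. Shabat and Yamilov \cite{SY} characterized the Cartan matrices of finite type among exponential systems by the existence of a complete set of integrals. Leznov, Smirnov and Shabat \cite{LSS} treated two-component exponential systems by the growth of the characteristic Lie algebra. Hohler and Olaussen \cite{HO} examined currents of low spin in generalized Toda models. Feigin and Frenkel \cite{FF,FF2} computed the polynomial, translation invariant conservation laws of the Toda systems themselves. In field theory, Khastgir \cite{Kh} and Gabai et al.\ \cite{GMSVZ} recovered the affine Toda models with two fields, under additional assumptions, from the absence of particle production. The latter authors ask whether there are other examples.

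We classify the potentials for all $m$, all $n\geq2$ and all smooth $W$ (Theorem \ref{thm:main}). In the plane, a higher-order conservation law exists exactly when some indecomposable factor of the system is linear, conformal, or of affine Toda type. A single higher symmetry already forces this. In particular, an indecomposable non-linear system with a nondegenerate equilibrium and one higher symmetry is an affine Toda system. For $n\geq3$ only linear factors occur, which answers the question in \cite{FG} for gradient systems.

We then find the conservation laws (Theorem \ref{thm:space}). In the affine case those of \cite{FF} exhaust the higher-order characteristic cohomology, so that $\dim V_d$ is the multiplicity of the exponent $d$. A conformal potential that is not of Toda type has only the higher-order laws built from its stress tensor.

The idea is to fix a generating function and regard its defining equation as a constant coefficient linear system for the potential. We study this system with the vector fields of \cite{SY,LSS}, which are the screening operators of \cite{FF}. As in those works, Cartan integers come from $\mathfrak{sl}_2$-strings. Here a single generating function supplies the string, and the potential is not assumed to be a sum of exponentials.

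Section \ref{sec:system} fixes notation and states the classification. Section \ref{sec:first} treats generating functions of first order, and Section \ref{sec:normal} reduces the planar problem to weighted homogeneous polynomials. Sections \ref{sec:admissible} and \ref{sec:potentials} classify the potentials, and Section \ref{sec:space} describes the conservation laws. Section \ref{sec:higher} deals with $n\geq3$. Section \ref{sec:conclusion} discusses the hypotheses.

\section{The system and its conservation laws}\label{sec:system}
Let $E=\R^m$, with its inner product extended bilinearly to $E^\C$. Let $W$ be a smooth real function on a convex open set $\Omega\subset E$. We write $H=W''$ for the Hessian, $\del_w$ for the derivative in the direction $w\in E^\C$, and $H'(w)=\del_wH$. We abbreviate $e^{\ip\alpha u}$ to $e^\alpha$. A subspace of $E$ or $E^\C$ is \textbf{invariant} if every $H(u)$ preserves it.

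The infinite prolongation $M^{(\infty)}$ of \eqref{eq:main} has coordinates $x\in\R^n$, $u\in\Omega$, and the trace-free parts of the derivatives of $u$. Functions on it are smooth, complex valued and of finite order. We write $D_i$ for total derivatives and $\del_{x^i}$ for derivatives in the explicit variable $x^i$. A \textbf{Jacobi field} is an $E^\C$-valued function $P$ on $M^{(\infty)}$ with
\[
\E(P):=\textstyle\sum_iD_i^2P-HP=0 .
\]
Equivalently, the evolutionary vector field $\mathbf v_P$ is a generalized symmetry. Jacobi fields are preserved by $\del_{x^i}$ and by conjugation.

A \textbf{conservation law} is a class in the characteristic cohomology $\bar H^{n-1}$. We use the following standard facts \cite{BG}, \cite[\S\S4.3, 5.3]{Olver}. Each class has a representative whose horizontal differential on the jet space is $\ip P{\Delta u-\nabla W}\,\mathrm{vol}$. The restriction of $P$ to $M^{(\infty)}$, the \textbf{generating function}, depends only on the class, determines the class, and is a Jacobi field. If $P$ and $Q$ generate $\varphi_P$ and $\varphi_Q$, then
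\begin{equation}\label{eq:bracket}
\mathcal L_{\mathbf v_P}\varphi_Q\quad\text{has generating function}\quad\mathbf v_P(Q)-\mathbf v_Q(P).
\end{equation}
A conservation law is of \textbf{higher order} if its generating function has order at least two. Complex coefficients are harmless, since one can take real and imaginary parts.

Fix an orthogonal decomposition $E=\bigoplus E_i$ into minimal invariant subspaces. Then $W=\sum W_i$ with $W_i$ a function on an open subset of $E_i$. We call the $W_i$, or the $E_i$, the \textbf{factors}. If there is only one, $W$ is \textbf{indecomposable}.

\begin{defn}
An indecomposable potential $W$ is
\begin{enumerate}
\item \textbf{linear} if $\nabla W$ is affine;
\item \textbf{conformal} if it is not linear and $H\rho=\nabla W$ for some $\rho\in E$, that is, $W=c_0+e^{\ip\rho u/|\rho|^2}g$ with $g$ any function such that $\del_\rho g=0$;
\item a \textbf{Toda potential} if $W=c_0+\sum c_ie^{\alpha_i}$, where $c_i\neq0$ for each $\alpha_i$, the $\alpha_i\in E$ span $E$, and $\bigl(2\ip{\alpha_i}{\alpha_j}/\ip{\alpha_i}{\alpha_i}\bigr)$ is an indecomposable generalized Cartan matrix.
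\end{enumerate}
The matrix in (3) is of finite or affine type, because the inner product is positive \cite[Chapter 4]{Kac}. Toda potentials of finite type are conformal. We also count the sine-Gordon potential $c_0+c\cos(au+b)$, where $m=1$ and $ac\neq0$, as an affine Toda potential, of type $A_1^{(1)}$ with roots $\pm\sqrt{-1}\,a$.
\end{defn}

\begin{thm}\label{thm:main}
For $n=2$ the following are equivalent.
\begin{enumerate}
\item[(a)] The system \eqref{eq:main} has a higher-order conservation law.
\item[(b)] It has a Jacobi field of order at least two.
\item[(c)] Some factor of $W$ is linear, conformal, or an affine Toda potential.
\end{enumerate}
For $n\geq3$, each of \textup{(a)} and \textup{(b)} holds if and only if some factor is linear.
\end{thm}

Clearly (a) implies (b). A conservation law of a factor is one of the whole system. A linear factor has the conservation law generated by $D_1^3u$, which is a momentum of $D_1u$. So \emph{from now on we assume that no factor is linear}.

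\section{Jacobi fields of first order}\label{sec:first}
Call a matrix a \textbf{block scalar} if it acts as a scalar on each factor. We often use that $[N,[N,B]]=0$ implies $[N,B]=0$ when $N$ is real symmetric.

\begin{lem}\label{lem:commutant}
\begin{enumerate}
\item An invariant subspace killed by all $H'(w)$ is zero. In particular, $Hb\equiv0$ implies $b=0$, and a Jacobi field depending only on $x$ vanishes.
\item A matrix commuting with all $H(u)$ is a block scalar. Every invariant subspace of $E^\C$ is a sum of some of the $E_i^\C$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The largest such subspace is stable under conjugation and under projection to the factors. It is therefore a sum of factors, and these would be linear. If $b(x)$ is a Jacobi field, then so is $\Delta b=H(u)b$. The values of all such fields thus span an invariant subspace killed by $H'$.

(2) The commutant is closed under conjugation and transposition. If $J$ belongs to it and is skew, then $W'''(Ja,b,c)=-W'''(a,Jb,c)$. Moving $J$ through all three slots gives $W'''(Ja,b,c)=0$, so $J=0$ by (1). Hence the commutant consists of symmetric matrices and is commutative. Its real elements therefore preserve the factors, and are scalar on them by minimality. For the last claim, apply this to the Hermitian projection onto the subspace.
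\end{proof}

\begin{lem}\label{lem:matrix}
Let $B$ be a constant matrix such that $C=[H,B]$ is constant. Suppose that
\[
[C,H]+\kappa H+\kappa'=H'(w(u))
\]
for block scalars $\kappa,\kappa'$ and some function $w$. Then $B$ is a block scalar.
\end{lem}
\begin{proof}
We may assume that everything is real. The operator $(\ad H)^2$ preserves the space of symmetric block diagonal matrices and its orthogonal complement, and it sends $B$ into the former. So the component of $B$ in the complement commutes with $H$ and vanishes by Lemma \ref{lem:commutant}. Thus $B$ is symmetric and block diagonal. It commutes with $H'$ because $C$ is constant. Taking the commutator of the hypothesis with $B$ gives $[[C,B]-\kappa B,H]=0$. So $[C,B]-\kappa B$ is a block scalar and $(\ad B)^3H=0$. Since $B$ is real symmetric, $[B,H]=0$.
\end{proof}

\begin{lem}\label{lem:first}
Let $P=\sum B^i(x)D_iu+C(x)u+b(x)$ be a Jacobi field with polynomial $B^i$. Then the $B^i$ are block scalars and $C$ is constant modulo block scalars. If $n=2$, then $C$ is constant.
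\end{lem}
\begin{proof}
The equation $\E(P)=0$ says that, for some matrix $\kappa(x)$,
\begin{gather}
\del_{x^i}B^j+\del_{x^j}B^i=\kappa\delta_{ij},\qquad \Delta B^i+2\del_{x^i}C=[H,B^i],\label{eq:first1}\\
(\kappa+C)\nabla W+(\Delta C)u+\Delta b=H(Cu+b).\label{eq:first2}
\end{gather}
Suppose that some $B^i$ is not a block scalar. After differentiating $P$ in $x$, we may assume that this is still so and that all $B^j$ are constant modulo block scalars. Then $\kappa$, $\Delta B^j$ and $\Delta C$ are block scalars, and $[H,B^i]$ is constant. The $u$-derivative of \eqref{eq:first2} is
\[
[C,H]+\kappa H+\Delta C=H'(Cu+b).
\]
Applying $2\del_{x^i}$ gives the hypothesis of Lemma \ref{lem:matrix} for $B^i$, a contradiction. The claims about $C$ follow from \eqref{eq:first1}, whose first equation makes the $B^i$ harmonic when $n=2$.
\end{proof}

\section{Homogeneity and a normal form for Jacobi fields}\label{sec:normal}
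Until Section \ref{sec:higher} we take $n=2$ and $z=(x^1+\sqrt{-1}x^2)/2$, so that \eqref{eq:main} reads $u_{z\zb}=\nabla W$. Coordinates on $M^{(\infty)}$ are $z$, $u_0=u$, and $u_j=\del_z^ju$ for $j\geq1$; the index is shifted by one from \cite{FG}. With $D$ and $\Db$ the total derivatives, $\E=D\Db-H$. As in \cite{FG}, rotations of the plane define a \textbf{weighted degree}, for which $z,\zb,u_j,\ub_j$ have degrees $-1,1,j,-j$.

Let $\A$ be the graded algebra of polynomials in the components of $u_1,u_2,\dots$. Let $\B$ be the algebra of functions of $z,u_1,u_2,\dots$ that are smooth in $z$ and holomorphic in the $u_j$. For a function $F$ on $\Omega$ put
\[
X_F=\sum_{j\geq1}D^{j-1}(\nabla F)\cdot\frac{\del}{\del u_j}.
\]
This operator lowers the degree by one, and $\Db=\del_{\zb}+X_W$ on $\B$. We define
\[
V_d=\{P\in\A\otimes E^\C\text{ of degree }d:\ DX_WP=HP\}.
\]
An \textbf{integral} is a function $I$ with $\Db I=0$. Descending induction on the order shows that
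\begin{equation}\label{eq:inB}
\text{if $\Db Q$ is independent of $\ub_1,\ub_2,\dots$, then $Q\in\B$.}
\end{equation}
So integrals lie in $\B$. With volume form $d\zb\wedge dz$, the conservation law $I\,dz$ has generating function
\[
\delta I=\sum_{j\geq1}(-D)^{j-1}\frac{\del I}{\del u_j}.
\]
If $I\in\A$ is a homogeneous integral of order $k\geq1$ and $a=\del I/\del u_k$, then
\begin{equation}\label{eq:square}
\delta\bigl(\tfrac12(DI)^2\bigr)=(-1)^k\ip a{u_{2k+1}}\,a+\text{terms of lower order}.
\end{equation}
This is a nonzero element of some $V_d$ with $d\geq3$. A conformal potential has the integral
\[
T=\tfrac12\ip{u_1}{u_1}-\ip\rho{u_2}.
\]

Let $\B_w$ be the space of polynomials of degree at most $w$ in $\zb,u_1,u_2,\dots$ whose coefficients are entire functions of $z$. Here $z$ is not counted in the degree, and $\B_{-1}=0$.

\begin{lem}\label{lem:split}
Every Jacobi field has the form
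\[
P=P^++P^-+C(z,\zb)u+b(z,\zb),
\]
where $P^+$ and $\overline{P^-}$ have entries in $\B$ and vanish when $u_1=u_2=\dots=0$. Suppose that $\A$ contains no nonconstant integral, and that $A_j:=\del P/\del u_j$ vanishes for $j>k$. Then $A_j$ has entries in $\B_{k-j}$ for $0\leq j\leq k$.
\end{lem}
\begin{proof}
Put $Q_j=A_j+DA_{j+1}$. Differentiating $\Db DP=HP$ with respect to $u_{j+1}$ gives
\begin{equation}\label{eq:rec}
\Db Q_j=HA_{j+1}-\sum_{i>j}Q_i\,\frac{\del(D^i\nabla W)}{\del u_{j+1}}\qquad(j\geq0).
\end{equation}
By \eqref{eq:inB} and descending induction, all $Q_j$ and $A_j$ have entries in $\B$. Together with the same statement for $\bar P$, this gives the form of $P$.

Under the additional hypothesis, $\A[\zb]$ has no homogeneous integral of positive degree. Indeed, for one of least degree $\del_{\zb}I$ is constant, so $I=c\zb+\ip\nu{u_1}$ with $c+\del_\nu W=0$. Then $H\nu=0$, and so $I=0$.

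Now let $Q\in\B$ and $w\geq0$, and suppose that $\Db Q\in\B_{w-1}$ for each fixed $u$. At any point $z_0$, expand $\sum_j\frac{t^j}{j!}\del_{\zb}^jQ$ as a formal series in $t,u_1,u_2,\dots$, with $t$ of degree one. Its homogeneous parts of degree greater than $w$ are killed by $\del_t+X_W$, so they vanish. As $z_0$ is arbitrary, $Q\in\B_w$. Since $D\B_w\subset\B_{w+1}$, the last claim follows from \eqref{eq:rec} by descending induction.
\end{proof}

\begin{prop}\label{prop:reduce}
If there is a Jacobi field of order at least two, then $V_d\neq0$ for some $d\geq2$.
\end{prop}
\begin{proof}
By \eqref{eq:square} we may assume that $\A$ contains no nonconstant integral. Then no factor is conformal.

We first describe the polynomial Jacobi fields of order at most one. By Lemma \ref{lem:first} they have the form $B(z)u_1+\tilde B(\zb)\ub_1+Cu+b$, with $B,\tilde B$ block scalars and $C$ constant. Applying $\del_z\del_{\zb}$ shows that $b_{z\zb}$ is a Jacobi field, so it vanishes. The $z$-derivative of \eqref{eq:first2} is then $B''\nabla W=Hb_z$. No factor is conformal, so $B''=0$ and $b_z=0$. Likewise $\tilde B''=0$ and $b_{\zb}=0$. Hence those of positive degree are the fields $Bu_1$ with $B$ a constant block scalar.

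Let $P$ have order at least two. Passing to a Fourier component for the rotations, we may assume that $P$ is homogeneous. Then $P^\pm$ and $C$ are polynomials by Lemma \ref{lem:split}. So is $b$, since its high derivatives are Jacobi fields. After differentiating in $z$ and $\zb$ we may assume that $P$ has order at least two while $\del_zP$ and $\del_{\zb}P$ have order at most one. Conjugating if necessary, the largest $d$ with $A_d\neq0$ satisfies $d\geq2$. The matrix $A_d$ is constant, so $P$ has degree $d$. Therefore $\del_zP=0$ and $\del_{\zb}P=Bu_1$, with $B=0$ unless $d=2$.

If $d=2$, then $P=\zb Bu_1+A_2u_2+q(u_1,u_1)$ with $q$ symmetric and bilinear. The coefficient of $u_2$ in $\E(P)=0$ gives
\[
B+[A_2,H]+2q(\nabla W,\cdot)=0 .
\]
Take the trace of the diagonal block belonging to $E_i$. We get $\operatorname{tr}(B|_{E_i})+\del_\nu W=0$ for a constant vector $\nu$. Then $H\nu=0$, so $\nu=0$ and $B|_{E_i}=0$. In all cases $P$ is independent of $z$ and $\zb$, and so lies in $V_d$.
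\end{proof}

\section{Admissible potentials}\label{sec:admissible}
In this section and the next, fix $0\neq P\in V_d$ with $d\geq2$. The subspace $\{\nu:\ip\nu P=0\}$ is invariant. By Lemma \ref{lem:commutant} we can choose a factor $E_1$ such that
\begin{equation}\label{eq:live}
\ip\nu P\neq0\quad\text{for all nonzero }\nu\in E_1^\C .
\end{equation}
We compute in $C^\infty(\Omega)\otimes\A$, where the kernel of $D$ consists of the constants. There
\begin{equation}\label{eq:comm}
[X_F,D]=\nabla F\cdot\frac{\del}{\del u},\qquad[\del_w,X_F]=X_{\del_wF}.
\end{equation}
Put $D_\eta=e^{-\eta}De^\eta=D+\ip\eta{u_1}$. For $\eta\neq0$ this operator is injective on $\C[u]\otimes\A$.

\begin{defn}
A complex function $F$ of $u$ is \textbf{admissible} if $DX_FP=F''P$. It has \textbf{speed} $R\in\A$ if moreover $X_FP=R\,\nabla F$. For $0\neq R\in\A$ of degree $d-1$, put
\[
L_R=\{\eta\in E_1^\C:\ \ip\eta P=D_\eta R\}.
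\]
\end{defn}

The condition defining $L_R$ is $\ip\eta{P-Ru_1}=DR$, and $DR\neq0$. Applying a linear functional on $\A$ that takes the value $1$ on $DR$, we find $\rho\in E_1^\C$ with
\begin{equation}\label{eq:rho}
\ip\rho\eta=1\quad\text{for all }\eta\in L_R .
\end{equation}
If $F$ has speed $R'$ and $\eta\in L_R$, then applying $X_F$ to $\ip\eta P=D_\eta R$ gives
\begin{equation}\label{eq:two}
D_\eta X_FR=(R'-R)\,\del_\eta F .
\end{equation}

Let $\mathfrak a$ be the ideal of constant coefficient operators that kill $W$. For $\beta\in E^\C$ let $\W_\beta$ be the space of $F\in\C[u]e^\beta$ killed by $\mathfrak a$. Admissibility is a constant coefficient linear system satisfied by $W$, so all these $F$ are admissible. By Krull's intersection theorem, $\mathfrak a$ is the intersection of the ideals $\mathfrak a+\mathfrak m_\beta^k$, where $\mathfrak m_\beta$ is the maximal ideal of $\beta$. Dually,
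\begin{equation}\label{eq:krull}
\text{a constant coefficient operator that kills every $\W_\beta$ also kills $W$.}
\end{equation}
The ideal $\mathfrak a$ contains $\del_a\del_b$ whenever $a$ and $b$ lie in different factors. So if $\beta\neq0$ and $\W_\beta\neq0$, then $\beta$ lies in one $E_i^\C$, and the elements of $\W_\beta$ depend on that factor only. Put
\[
Z=\{\alpha\in E_1^\C\setminus\{0\}:\ \W_\alpha\neq0\}.
\]
This set is closed under conjugation, and $e^\alpha\in\W_\alpha$ for $\alpha\in Z$.

Let $\alpha\in Z$. Since $DX_{e^\alpha}P=\ip\alpha Pe^\alpha\alpha$, the vector $X_{e^\alpha}P$ is a multiple of $\alpha$. Thus $e^\alpha$ has a speed $R_\alpha$, and $D_\alpha R_\alpha=\ip\alpha P$. By \eqref{eq:live} we have $R_\alpha\neq0$, and $\alpha\in L_{R_\alpha}$. If $F\in\W_\alpha$ has speed $R_\alpha$, then \eqref{eq:two} says that $D$ kills $e^\alpha X_FR_\alpha\in e^{2\alpha}\C[u]\otimes\A$. Hence
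\begin{equation}\label{eq:own}
X_FR_\alpha=0 .
\end{equation}

\begin{lem}\label{lem:string}
Let $\alpha\in Z$ and $F\in\W_\beta$. If $2\ip\alpha\beta+j\ip\alpha\alpha\neq0$ for $j=0,\dots,d-1$, then $F$ has speed $R_\alpha$.
\end{lem}
\begin{proof}
Put $R=R_\alpha$, $a=\ip\alpha\alpha$, $S=X_{e^\alpha}$ and $\Lambda=e^{-\alpha}D$. By \eqref{eq:comm},
\[
[S,\Lambda]=\del_\alpha,\qquad[\del_\alpha,S]=aS,\qquad[\del_\alpha,\Lambda]=-a\Lambda .
\]
Let $G=X_FP-R\nabla F$. Then $DG=F''(P-Ru_1)-(DR)\nabla F$. By \eqref{eq:own}, $S$ kills $R$, $DR$ and $P-Ru_1$. It also kills functions of $u$. Hence $S\Lambda G=0$, and induction on $j$ gives
\[
\Lambda S^{j+1}G=-(j+1)\bigl(\del_\alpha-\tfrac{ja}2\bigr)S^jG .
\]
Since $G$ has degree $d-1$, we have $S^dG=0$. Therefore
\[
0=\Lambda^dS^dG=(-1)^d\,d!\prod_{j=0}^{d-1}\bigl(\del_\alpha+\tfrac{ja}2\bigr)G .
\]
The entries of $G$ lie in $e^\beta\C[u]\otimes\A$, on which each factor of the product is injective. So $G=0$.
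\end{proof}

\begin{lem}\label{lem:speed}
Let $\alpha\in Z$ and $F\in\W_\alpha$. Then $F$ has speed $R_\alpha$, and $\nabla F/F\in L_{R_\alpha}$ wherever $F\neq0$. If $\ip\alpha\alpha=0$, then $R_{\bar\alpha}=R_\alpha$.
\end{lem}
\begin{proof}
If $\ip\alpha\alpha\neq0$, apply Lemma \ref{lem:string} with $\beta=\alpha$. Otherwise apply it with the root $\bar\alpha$ and $\beta=\alpha$, using $\ip{\bar\alpha}\alpha>0$. It shows that all of $\W_\alpha$, including $e^\alpha$, has speed $R_{\bar\alpha}$.

Now apply $D$ to $X_FP=R\nabla F$, where $R=R_\alpha$. The result says that $\ip{\nabla F}{P-Ru_1}-F\,DR$ is independent of $u$. This expression lies in $e^\alpha\C[u]\otimes\A$, so it vanishes.
\end{proof}

\begin{lem}\label{lem:poly}
If $F\in\W_0$, $\alpha\in Z$ and $\eta\in L_{R_\alpha}$, then $\del_\eta F=0$.
\end{lem}
\begin{proof}
Otherwise, after differentiating and rescaling $F$, we may assume that $\del_\eta F=1$. Then $D\ip\eta{X_FP}=0$, so $\ip\eta{X_FP}=0$, its degree being positive. Put $g_j=X_F^jR_\alpha$. We claim that $g_j\in\A$ and
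\[
D_\eta g_{j+1}=-(j+1)g_j
\]
for all $j\geq0$. For $j=0$, apply $X_F$ to $\ip\eta P=D_\eta R_\alpha$. If the claim holds for $j$, then $D_\eta$ kills the $u$-derivatives of $g_{j+1}$, so $g_{j+1}\in\A$. Applying $X_F$ gives the claim for $j+1$. Since $g_d=0$, we conclude that $R_\alpha=0$, a contradiction.
\end{proof}

\begin{lem}\label{lem:rigid}
Let $\alpha,\gamma\in Z$ with $R:=R_\alpha\neq R_\gamma$, and suppose that $L_R$ has more than one point. Then $\del_\eta F=0$ for all $F\in\W_\gamma$ and $\eta\in L_R$.
\end{lem}
\begin{proof}
Let $\nu\neq0$ be the difference of two points of $L_R$, and put $g=X_FR$. Subtracting two instances of \eqref{eq:two} gives
\[
\ip\nu{u_1}g=(R_\gamma-R)\,\del_\nu F .
\]
If $\del_\nu F=0$, then $g=0$ and \eqref{eq:two} gives the claim. Otherwise $R_\gamma-R=\ip\nu{u_1}g_0$ and $g=g_0\,\del_\nu F$ for some nonzero $g_0\in\A$. Now \eqref{eq:two} expresses $\del_\nu F\cdot Dg_0$ as $g_0$ times a function linear in $u_1$. Comparing orders shows that $g_0$ is constant. Apply $X_F$ to $R_\gamma-R=g_0\ip\nu{u_1}$ and use \eqref{eq:own}. This gives $-g=g$, although $g\neq0$.
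\end{proof}

The next lemma rules out hyperbolic Cartan matrices coming from complex roots. Its proof constructs part of a formal Killing field, as in \cite{DS,BFPP}, and then uses a principal $\mathfrak{sl}_2$ in the manner of \cite{Kostant,NO}.

\begin{lem}\label{lem:conj}
If $\alpha\in Z$ and $\bar\alpha$ are linearly independent, then $R_\alpha=R_{\bar\alpha}$.
\end{lem}
\begin{proof}
Put $\alpha_1=\alpha$, $\alpha_2=\bar\alpha$ and $R_i=R_{\alpha_i}$, and let $\h$ be the span of the $\alpha_i$. Their Gram matrix $\Gamma$ has determinant $|\ip\alpha\alpha|^2-\ip\alpha{\bar\alpha}^2<0$. Let $\g=\g(\Gamma)$ be the Lie algebra of \cite[Chapter 1]{Kac}. It is generated by $\h$ and $\se_i,\sff_i$, with
\[
[\se_i,\sff_j]=\delta_{ij}\alpha_i,\qquad[h,\se_i]=\ip{\alpha_i}h\se_i,\qquad[h,\sff_i]=-\ip{\alpha_i}h\sff_i .
\]
Write $\g_{-j}$ for the sum of the root spaces $\g_{-\gamma}$ with $\gamma$ of height $j$. For $j\geq1$, an element of $\g_{-j}$ commuting with both $\se_i$ is zero \cite[Lemma 1.5]{Kac}.

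Let $\sff=\sff_1+\sff_2$ and $Y_i=e^{-\alpha_i}X_{e^{\alpha_i}}$. Let $\mathcal D$ act on $\A\otimes\g_{-\gamma}$ as $D_\gamma$, and put $\mathcal D_i=\mathcal D+\ip{\alpha_i}{u_1}$. Then
\[
\mathcal D_iY_i=Y_i\mathcal D+\ad\alpha_i,\qquad\mathcal D_i\ad\se_i=(\ad\se_i)\,\mathcal D .
\]
Let $K_0$ be the orthogonal projection of $P$ to $\h$. We construct $K_j\in\A\otimes\g_{-j}$, with coefficients of degree $d-j$, such that
\begin{equation}\label{eq:killing}
\mathcal DK_j=[\sff,K_{j-1}],\qquad[\se_i,K_j]=Y_iK_{j-1}\qquad(j\geq1).
\end{equation}
Take $K_1=R_1\sff_1+R_2\sff_2$. If \eqref{eq:killing} holds for $j$, then
\[
\mathcal D_iY_iK_j=[\sff,[\se_i,K_j]]+[\alpha_i,K_j]=[\se_i,[\sff,K_j]] .
\]
So the image of each root component of $[\sff,K_j]$ in $(\A/D_\gamma\A)\otimes\g_{-\gamma}$ commutes with both $\se_i$, and is zero. Hence $[\sff,K_j]=\mathcal DK_{j+1}$ for some $K_{j+1}$. The second equation for $j+1$ follows because $\mathcal D_i$ is injective.

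Let $r\geq1$ be the last index with $K_r\neq0$. Then $[\sff,K_r]=0$, so there is $0\neq y\in\g_{-r}$ with $[\sff,y]=0$. The vector $\rho\in\h$ with $\ip\rho{\alpha_i}=1$ is real, so $\rho=c\alpha+\bar c\bar\alpha$ with $c\neq0$. Put $\se=c\,\se_1+\bar c\,\se_2$, so that $[\se,\sff]=\rho$. The elements $y_j=(\ad\se)^jy$ satisfy
\[
[\sff,y_j]=\tfrac12j(2r-j+1)\,y_{j-1}.
\]
Thus $y_r\in\h$ is nonzero, and it is an eigenvector with eigenvalue $r(r+1)/2$ of
\[
h\mapsto[\sff,[\se,h]]=c\ip\alpha h\alpha+\bar c\ip{\bar\alpha}h\bar\alpha .
\]
This map fixes $\rho$ and has determinant $|c|^2\det\Gamma<0$. Its only positive eigenvalue is therefore $1$, and $r=1$. So $0=[\sff,K_1]=(R_2-R_1)[\sff_1,\sff_2]$. Finally $[\sff_1,\sff_2]\neq0$, because $\ip\alpha{\bar\alpha}\neq0$.
\end{proof}

\section{Potentials with higher-order Jacobi fields}\label{sec:potentials}
We keep $P$ and $E_1$ as in Section \ref{sec:admissible}.

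\begin{lem}\label{lem:notpoly}
The factor $W_1$ is not a polynomial. Consequently $Z\neq\emptyset$.
\end{lem}
\begin{proof}
We first consider a real admissible quadratic $F$, with $\nabla F=Nu+\nu$. Admissibility is then a polynomial identity in $u$, so after a translation we may assume that $N\nu=0$. Choose an orthonormal basis with $Nv_a=\mu_av_a$, and call the variables $u_j^a$ massive if $\mu_a\neq0$.

Both $D$ and $X_F$ preserve the polynomial degree in the massive variables. Let $p\ne0$ be the part of $P^a$ of a given massive degree, and let $s$ be its total polynomial degree. Then $DX_Fp=\mu_ap$. The term of $X_F$ containing $\nu$ lowers the total degree and can be dropped from the top part of this equation. Substitute $u_j=\sum_{i=1}^s\epsilon_i\lambda_i^jv_{b_i}$ and take the coefficient of $\epsilon_1\cdots\epsilon_s$, choosing the $b_i$ so that this coefficient of $p$ is nonzero. We obtain
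\[
\Bigl(\sum_i\lambda_i\Bigr)\Bigl(\sum_i\mu_{b_i}/\lambda_i\Bigr)=\mu_a
\]
identically in $\lambda$. So either $s=1$ and $\mu_{b_1}=\mu_a$, or $\mu_a$ and all $\mu_{b_i}$ vanish. Hence the non-linear terms of $P$ contain no massive variable. Moreover, for $v$ in the image of $N$ we have $\ip vP=\ip{v'}{u_d}$, with $v'$ in the complexified image of $N$.

Now suppose that $W_1$ is a polynomial of degree $r\geq3$. Apply this to all $F=\del_{a_1}\cdots\del_{a_{r-2}}W$ with $a_i\in E_1$, and let $U\subset E_1$ be the sum of the images of their Hessians. The $r$-th derivative of $W_1$ vanishes when one argument is orthogonal to $U$, so it is nonzero on $U$. By \eqref{eq:live}, $v\mapsto v'$ is a bijection of $U^\C$. Pairing $DX_WP=HP$ with $v$ gives
\[
D^d\del_{v'}W=\ip{Hv}P .
\]
When $u_1,u_2,\dots\in U^\C$, the right side is linear in these variables. The left side contains a positive multiple of $W'''(v',u_1,u_{d-1})$. So $W'''$ vanishes identically on $U\times U\times U$, a contradiction.

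If $Z$ were empty, the Nullstellensatz would put a power of each $\del_b$, $b\in E_1$, in $\mathfrak a$. Then $W_1$ would be a polynomial.
\end{proof}

\begin{prop}\label{prop:classify}
Either $W_1$ is a Toda potential, or $W_1$ is conformal and the $E_1$-component of $P$ equals that of $Ru_1+\rho\,DR$ for some $R\in\A$.
\end{prop}
\begin{proof}
Suppose first that $L_R$ has more than one point for some $R=R_\alpha$, and let $U$ be its linear span. Consider any $F$ in any $\W_\beta$. If $\beta\in Z$ and $R_\beta=R$, then $\nabla F$ takes values in $U$ by Lemma \ref{lem:speed}. Otherwise $\del_\eta F=0$ for all $\eta\in U$, by Lemma \ref{lem:poly}, by Lemma \ref{lem:rigid}, or because $F$ depends on another factor. In both cases $F''U\subset U$. By \eqref{eq:krull}, $U$ is invariant, so $U=E_1^\C$.

Take $\rho$ as in \eqref{eq:rho}. Functions $F$ of the first kind satisfy $\del_\rho F=F$, and those of the second kind are independent of $E_1$. So \eqref{eq:krull} gives $H\rho=\nabla W_1$. The imaginary part of $\rho$ is killed by $H$, so $\rho$ is real. Finally, $P-Ru_1-\rho DR$ is orthogonal to $L_R$ and hence to $E_1$.

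Suppose now that $L_{R_\alpha}=\{\alpha\}$ for every $\alpha\in Z$. Then distinct elements of $Z$ have distinct speeds. By Lemma \ref{lem:speed}, $\W_\alpha=\C e^\alpha$ and $\ip\alpha\alpha\neq0$. By Lemma \ref{lem:string},
\begin{equation}\label{eq:cartan}
2\ip\alpha\beta/\ip\alpha\alpha\in\Z_{\leq0}\qquad\text{for distinct }\alpha,\beta\in Z .
\end{equation}
By Lemma \ref{lem:poly} and \eqref{eq:krull}, the span of any subset of $Z$ that is orthogonal to the rest of $Z$ is invariant. In particular $Z$ spans $E_1^\C$, and the elements of $\W_0$ are independent of $E_1$.

If some $\alpha\in Z$ is not real, then $\bar\alpha=t\alpha$ with $|t|=1$ by Lemma \ref{lem:conj}, and \eqref{eq:cartan} forces $t=-1$. Applying \eqref{eq:cartan} to $\alpha$ and to $-\alpha$ shows that every other element of $Z$ is orthogonal to $\alpha$. Hence $\dim E_1=1$ and $Z=\{\pm\alpha\}$. If instead $Z$ is real, its elements have pairwise non-acute angles. In either case $Z$ is finite.

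By \eqref{eq:krull}, each $\del_bW$ with $b\in E_1$ is killed by the ideal of the finite set $Z$. Thus $W_1=c_0+\sum_{\alpha\in Z}c_\alpha e^\alpha$. In the non-real case this is the sine-Gordon potential. In the real case, discard the terms with $c_\alpha=0$. By minimality of $E_1$, the remaining roots span $E_1$ and do not split into orthogonal subsets. By \eqref{eq:cartan}, $W_1$ is a Toda potential.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $n=2$]
Propositions \ref{prop:reduce} and \ref{prop:classify} show that (b) implies (c). A conformal factor has the conservation law $T^2dz$, whose generating function $2Tu_1+2\rho DT$ has order three. An affine Toda factor has higher-order conservation laws by \cite{MOP,DS,FF}; the precise result is recalled in the next section. So (c) implies (a).
\end{proof}

\section{The space of conservation laws}\label{sec:space}
In this section $W$ is indecomposable and conservation laws are complex.

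\begin{thm}\label{thm:space}
\begin{enumerate}
\item Let $W$ be an affine Toda potential, with affine algebra $\g$. Modulo those of order at most one, the Jacobi fields and the generating functions of conservation laws both form the space $\bigoplus_{d\geq2}(V_d\oplus\overline{V_d})$. The dimension of $V_d$ is the multiplicity of $d$ as an exponent of $\g$.
\item Let $W$ be conformal. Every conservation law is the sum of one whose generating function has order zero and one of the form $I\,dz+\overline{I'}\,d\zb$, with $I$ and $I'$ integrals. Unless $W$ is a Toda potential, the integrals are exactly the entire functions of finitely many of $z,T,DT,D^2T,\dots$.
\end{enumerate}
\end{thm}

For a Toda potential of finite type, the polynomial integrals form the classical $\mathcal W$-algebra \cite{FF2}. In (1), the table of exponents in \cite[\S14.2]{Kac} gives $\dim V_d\leq1$, except that $\dim V_d=2$ for $\g=D_{2l}^{(1)}$ and $d\equiv2l-1\pmod{4l-2}$. The types $A_1^{(1)}$ and $A_2^{(2)}$ recover the counts in \cite{FG} and \cite{Fox}.

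We prove (1) through two lemmas, and we use the following theorem of Feigin and Frenkel \cite[Theorem 1]{FF}, valid for twisted and untwisted $\g$. The classes $[h]\in\A/D\A$ of degree $d+1$ that satisfy
\begin{equation}\label{eq:FF}
X_{e^{\alpha_i}}h\in D(e^{\alpha_i}\A)\quad\text{for all }i
\end{equation}
form a space whose dimension is the multiplicity of the exponent $d$.

\begin{lem}\label{lem:affine}
Let $W$ be an affine Toda potential. Then $\A$ contains no nonconstant integral. If $P$ is a Jacobi field and the largest $k$ with $A_k\neq0$ satisfies $k\geq2$, then $A_k$ is constant, and some element of $V_k$ has the same $A_k$.
\end{lem}
\begin{proof}
Choose $n_i>0$ with $\sum n_i\alpha_i=0$, and put $F=\sum n_ie^{\alpha_i}$. Then $\nabla F(0)=0$, and $N=F''(0)$ is real, symmetric and invertible. The functions $1,e^{\alpha_i}$ are linearly independent on $\Omega$. So the identities below split according to exponentials and hold for all $u\in E$.

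Let $I\in\A$ be a homogeneous integral of least positive degree, and let $k$ be its order. The entries of $a=\del I/\del u_k$ are integrals, so $a$ is a nonzero constant. Also $X_FI=0$. But the linear part of $X_FI$ at the origin is $\ip a{Nu_{k-1}}\neq0$. This proves the first claim, so all of Lemma \ref{lem:split} applies.

The equation $\E(P)=0$ implies that
\[
(D\del_{\zb}P^++C_{\zb}u_1)+(DX_WP^+-HP^+)
\]
is independent of $u_1,u_2,\dots$. Separating exponentials, the same holds for each bracket, and also for $DX_FP^+-F''P^+$. The first bracket gives $\del_{\zb}P^+=0$. Let $\sum a_j(z)u_j$ be the linear part of $P^+$, so that $a_k=A_k$. The coefficients of $u_k$ and $u_{k-1}$ in the linear part of $DX_FP^+-F''P^+$ give
\[
[N,a_k]=0,\qquad a_k'N=[N,a_{k-1}] .
\]
Hence $[N,[N,a_{k-1}]]=0$, and so $a_k'=0$.

The component $P_k$ of $P^+$ of weighted degree $k$ lies in $\A\otimes E^\C$ and has the same $A_k$. The expression $DX_WP_k-HP_k$ has degree $k$ and is independent of $u_1,u_2,\dots$, so it vanishes.
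\end{proof}

\begin{lem}\label{lem:var}
Let $W$ be an affine Toda potential and $d\geq2$. Then $\delta$ maps the classes of degree $d+1$ satisfying \eqref{eq:FF} isomorphically onto $V_d$, and every element of $V_d$ generates a conservation law.
\end{lem}
\begin{proof}
If $h$ satisfies \eqref{eq:FF}, then $X_Wh=D\theta$ for some $\theta$. So $h\,dz+\theta\,d\zb$ is a conservation law with generating function $\delta h\in V_d$. The map $\delta$ is injective on classes of positive degree.

Conversely, let $P\in V_d$ and $\ell=\sum_jA_jD^{j-1}$. On the jet space we have $\E(P)=D\ell(u_{z\zb}-\nabla W)$. Linearizing and restricting to $M^{(\infty)}$ gives the operator identity $\E\ell D-H'(P)=D\ell\E$. Subtracting its formal adjoint yields
\[
\E\,\Sigma D=D\Sigma\,\E,\qquad\Sigma=\ell-\ell^* .
\]
Suppose that $\Sigma\neq0$, with leading term $\Sigma_0D^s$. The coefficient of $D^{s+2}$ gives $\Db\Sigma_0=0$. So $\Sigma_0$ is constant, and $s=d-1$ by homogeneity. The operator $\Sigma D$ preserves Jacobi fields. It sends the rotation field $zu_1-\zb\ub_1$ to a Jacobi field with leading term $z\Sigma_0u_{d+1}$, contradicting Lemma \ref{lem:affine}.

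Thus $\ell$ is self-adjoint, and $P=\delta h$ with $h\in\A$ of degree $d+1$ \cite[\S5.4]{Olver}. Each $e^{\alpha_i}$ is admissible for $P$. So, modulo $D(e^{\alpha_i}\A)$,
\[
X_{e^{\alpha_i}}h\equiv\ip{\alpha_i}Pe^{\alpha_i}=D(R_{\alpha_i}e^{\alpha_i})\equiv0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:space}]
(1) By Lemma \ref{lem:affine} and its conjugate, subtracting elements of the $V_d$ and $\overline{V_d}$ reduces any Jacobi field to order at most one. Lemma \ref{lem:var} and the theorem of Feigin and Frenkel give the rest.

(2) Applying $\del_\rho$ to $\del_{\zb}I+X_WI=0$ gives $X_WI=0$. So every integral is an entire function of $z,u_1,u_2,\dots$. It is a convergent sum of terms $z^jI_j$, with each $I_j$ a sum of homogeneous integrals in $\A$.

Let $P$ generate a conservation law, and put $J=\mathbf v_P(T)$, which is an integral. The law $T\,dz$ has generating function $u_1$, so \eqref{eq:bracket} gives $\delta J=\del_zP$. Choose an integral $I$ with $\del_zI=J$. Subtracting $I\,dz$ makes $P$ independent of $z$. The conjugate argument then makes it independent of $\zb$ as well.

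Now $P^+=\sum_{d\geq1}P_d$ and $J=\sum_wJ_w$ are convergent sums of homogeneous polynomials. The law $zT\,dz$ has generating function $zu_1+\rho$, so \eqref{eq:bracket} gives
\[
\delta(zJ)=-C\rho-\sum_{d\geq1}d\,P_d .
\]
Hence $P^+=\delta I$ for the integral $I=-z\sum_{d\geq1}J_{d+2}/d$. Treating $P^-$ in the same way leaves a generating function of order zero.

Finally, suppose that $W$ is not a Toda potential. Let $I\in\A$ be a homogeneous integral of order $k\geq1$, and put $a=\del I/\del u_k$. If $k=1$, then $\ip a{\nabla W}=0$ for all $u$, which is impossible by Lemma \ref{lem:commutant}. So $k\geq2$. By Proposition \ref{prop:classify}, the Jacobi field \eqref{eq:square} has the form $Ru_1+\rho DR$. Comparing the terms of highest order shows that $a$ is a multiple of $\rho$. Therefore $I$ is a polynomial in $D^{k-2}T$ whose coefficients have order less than $k$. Since $X_W$ kills $D^{k-2}T$ and does not raise the order, these coefficients are integrals. By induction, $I\in\C[T,DT,\dots]$.

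The $D^jT$ can replace the $\ip\rho{u_{j+2}}$ in a polynomial change of coordinates. So every integral is an entire function of $z$ and the $D^jT$. The converse is clear.
\end{proof}

\section{Three or more independent variables}\label{sec:higher}
\begin{proof}[Proof of Theorem \ref{thm:main} for $n\geq3$]
We must show that, with no linear factor, every Jacobi field has order at most one. We use symbols, as in the scalar case \cite{BGG}.

Let $P$ be a Jacobi field of order $k\geq1$, regarded as a function of $x$, $u$ and the trace-free derivatives of $u$. Its linearization $\ell_P$ has total symbol $a=a_k+\dots+a_0$. Here $a_j(\xi)$ is a matrix of harmonic polynomials of degree $j$, so it is determined by its values on the complex null cone. Put $D_\xi=\sum\xi_iD_i$.

If a function has order $j\geq0$ and does not depend on $x$ alone, then for $\xi\neq0$ its $D_\xi$-derivative has order exactly $j+1$. Indeed, the top symbol is multiplied by a nonzero linear form, and for $n\geq3$ the null cone is irreducible and spans $\C^n$.

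On the jet space, $\E(P)$ is a linear differential operator applied to $\Delta u-\nabla W$. Linearizing, we get $\E\ell_P-H'(P)=\tilde\ell\,\E$ on $M^{(\infty)}$ for some operator $\tilde\ell$. Let $r$ be the symbol of $\tilde\ell-\ell_P$, and write $\circ$ for composition of symbols. Then
\begin{equation}\label{eq:symbol}
2D_\xi a+\textstyle\sum_iD_i^2a-Ha+a\circ H-H'(P)=|\xi|^2r-r\circ H .
\end{equation}
The part of degree $k+1$ gives $D_\xi a_k(\xi)=0$ for null $\xi$. So $a_k$ depends only on $x$, and its entries are conformal Killing tensors. For $n\geq3$ these are polynomial in $x$ \cite{Eastwood}.

If $k=1$, then $P=\sum B^i(x)D_iu+P^0(x,u)$. The terms of $\E(P)$ that are quadratic in the $D_iu$ show that $P^0$ is affine in $u$. By Lemma \ref{lem:first}, $a_1$ is a block scalar.

Now suppose that $k\geq2$ is the least order greater than one that occurs. After differentiating in $x$ we may assume that $a_k$ is a nonzero constant. Then $r$ has degree at most $k-2$, and each $\del_{x^i}P$ has order at most one. For null $\xi$, the part of \eqref{eq:symbol} of degree $k$ is
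\[
2D_\xi a_{k-1}=[H,a_k].
\]
So $a_{k-1}$ depends only on $x$. Its $x$-derivatives are symbols of the $\del_{x^i}P$, hence are block scalars, and they vanish if $k\geq3$. Thus $[H,[H,a_k]]=0$, and $a_k$ is a block scalar by Lemma \ref{lem:commutant}.

For null $\xi$, the part of degree $k-1$ says that
\[
2D_\xi a_{k-2}+\sum_i\frac{\del a_k}{\del\xi_i}H'(D_iu)
\]
is a function of $x$ and $u$ alone. Hence so is $a_{k-2}(\xi)$, and the displayed expression is affine in the $D_iu$. Its linear part must vanish. Substituting $D_iu=\xi_iw$ there, and using $|\xi|^2=0$ and Euler's identity, we obtain $k\,a_k(\xi)H'(w)=0$ for all $w$. A factor on which $a_k\neq0$ is therefore linear, a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}
For $m=1$ and $n=2$, Theorem \ref{thm:main} gives the list of Zhiber and Shabat, and with it the dichotomy expected in \cite{FG}. Lemma \ref{lem:string} also explains the degrees at which the first higher laws appear. The Cartan integers $-2$ and $-4$ require $d\geq3$ for sinh-Gordon and $d\geq5$ for Tzitzeica.

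Positivity of the inner product cannot be dropped. For the split metric on $\R^2$, the potential $w\sinh u$ gives
\[
\Delta u=\sinh u,\qquad\Delta w=w\cosh u .
\]
This system has no orthogonal decomposition and is of none of our three types, yet for $n=2$ it inherits the conservation laws of sinh-Gordon. Similarly, the system $\Delta u=0$, $\Delta w=u^2$ has higher-order conservation laws for every $n$.

Both examples are triangular. We have not determined whether a non-gradient system $\Delta u=f(u)$, or a gradient system for an indefinite metric, can give anything new when the matrices $f'(u)$ have no common invariant subspace. Nor do we show that the absence of particle production implies the existence of a local conservation law. Theorem \ref{thm:main} answers the question of \cite{GMSVZ} for theories that have such a law.

\end{document}
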